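# The blocks of a finite group when one prime is inverted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and $p$ a prime. We prove that all irreducible characters of $G$ are joined by chains of $\ell$-blocks, for primes $\ell\neq p$, if and only if $O_p(G)=1$. Equivalently, $\overline{\mathbb Z}[1/p]G$ is indecomposable if and only if $O_p(G)=1$. This solves a problem of Dat and Lanard. More generally, we determine all blocks of $\overline{\mathbb Z}[1/p]G$ for every finite group $G$. For an arbitrary set of primes $\pi$, we show that $G$ has only one $\pi$-block exactly when every composition factor of its generalized Fitting subgroup has only one, and we decide this condition for the simple groups of Lie type and for large alternating groups.

## 1. Introduction

Let $G$ be a finite group. Each prime $\ell$ partitions $\mathrm{Irr}(G)$ into $\ell$-blocks. The partitions for different primes were compared by Navarro and Willems [NW], by Bessenrodt, Malle and Olsson [BMO], and by Bessenrodt and Zhang [BZ]. Brough, Liu and Paolini [BLP] recorded the intersections of principal blocks in a graph, showed that it is complete for all simple groups except $J_1$ and $J_4$, and deduced criteria for solvability. Here we take all blocks into account and study the partition that they generate.

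**Definition 1.1.** Let $\pi$ be a set of primes. The graph $\Lambda_\pi(G)$ has vertex set $\mathrm{Irr}(G)$, and two characters are adjacent if they lie in the same $\ell$-block for some $\ell\in\pi$. Its connected components are the *$\pi$-blocks* of $G$.

Let $\overline{\mathbb Z}$ be the ring of algebraic integers and $R_\pi=\overline{\mathbb Z}[1/\ell:\ell\notin\pi]$. The $\pi$-blocks correspond to the indecomposable factors of the ring $R_\pi G$; see Robinson [Ro] for the general theory. When no prime is inverted there is only one block [Co]. When all primes but one are inverted we get Brauer's blocks, and Harris [Ha] classified the groups with only one of them. For $\pi$-separable groups, the $\pi$-blocks were described by Slattery [Sl], following Fong [Fo].

Our main concern is the case in which exactly one prime $p$ is inverted, that is, $\pi=p'$. Dat and Lanard [DL] proved that a finite reductive group in characteristic $p$ has only one $p'$-block. They used this to find the depth zero blocks of quasi-split $p$-adic groups, with applications to the local Langlands correspondence. In [DL, §1] they raise the problem of finding a criterion for the same statement to hold for an abstract finite group. Our first main result solves this problem.

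**Theorem 1.2.** *Let $G$ be a finite group and $p$ a prime. If $\theta\in\mathrm{Irr}(O_p(G))$ is $G$-invariant, then $\mathrm{Irr}(G|\theta)$ is a single $p'$-block. In particular, the $p'$-block of the trivial character is $\mathrm{Irr}(G/O_p(G))$, and $\overline{\mathbb Z}[1/p]G$ is indecomposable if and only if $O_p(G)=1$.*

This leads to a description of all blocks. Consider sequences $(T_0,\theta_0),\dots,(T_m,\theta_m)$ such that

- $T_0=G$, and $\theta_i\in\mathrm{Irr}(O_p(T_i))$ for all $i$;
- for $i<m$, the inertia group of $\theta_i$ in $T_i$ is $T_{i+1}\ne T_i$, and $\theta_{i+1}$ lies over $\theta_i$;
- $\theta_m$ is $T_m$-invariant.

We call the last term of such a sequence a *terminal pair* of $G$.

**Theorem 1.3.** *Let $G$ be a finite group and $p$ a prime. The map*
$$(T,\theta)\longmapsto\{\psi^G:\psi\in\mathrm{Irr}(T|\theta)\}$$
*induces a bijection from the $G$-classes of terminal pairs onto the $p'$-blocks of $G$. The corresponding primitive central idempotent of $\overline{\mathbb Z}[1/p]G$ is $\sum_{g\in G/T}ge_\theta g^{-1}$, where $e_\theta$ is the central idempotent of $\theta$.*

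Thus the Fong–Slattery description for $p$-solvable groups holds for all finite groups. The $p'$-blocks with one element are the characters with $|G|/\chi(1)$ a power of $p$, which were studied by Riese and Schmid [RS].

We note two consequences. The first is a criterion in the spirit of [BLP] which uses only the partitions into blocks.

**Corollary 1.4.** *A finite group $G$ has trivial solvable radical if and only if $\Lambda_{p'}(G)$ is connected for every prime $p$.*

*Proof.* The solvable radical is trivial exactly when $O_p(G)=1$ for all $p$. ∎

**Corollary 1.5.** *Let $\Gamma$ be any group, possibly infinite. Then $\overline{\mathbb Z}[1/p]\Gamma$ is indecomposable if and only if $\Gamma$ has no nontrivial finite normal $p$-subgroup.*

*Proof.* Averaging over such a subgroup gives a nontrivial central idempotent. Conversely, the support of a central idempotent generates a finite normal subgroup $N$ by [Pa, Theorem 4.3.8]. Since $O_p(N)\trianglelefteq\Gamma$, we may apply Theorem 1.2 to $N$. ∎

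Our second main result treats arbitrary sets of primes. As usual, $F^*(G)$ is the generalized Fitting subgroup.

**Theorem 1.6.** *Let $\pi$ be any set of primes. A finite group $G$ has only one $\pi$-block if and only if every composition factor of $F^*(G)$ has only one $\pi$-block.*

A group of prime order $\ell$ has only one $\pi$-block exactly when $\ell\in\pi$. For nonabelian simple groups we have the following. We write $\pi(S)$ for the set of prime divisors of $|S|$, and count the Tits group as sporadic throughout.

**Theorem 1.7.**

1. *Let $S$ be a simple group of Lie type in characteristic $r$, and let $\pi\subseteq\pi(S)$. Then $S$ has only one $\pi$-block if and only if either $r\in\pi$ and $|\pi|\ge2$, or $\pi=\pi(S)\setminus\{r\}$.*
2. *Let $\ell\neq m$ be primes in $\pi$ and $M=(\ell^2-1)(m^2-1)/24$. If $n\ge M+4\ell m$, then $A_n$ has only one $\pi$-block.*

The main term in (2) is best possible, since $A_M$ has a character of defect zero for both $\ell$ and $m$ by [OS]. For general $\pi$ we do not list the sporadic groups and the smaller alternating groups with one $\pi$-block.

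Part (1) shows that Theorem 1.2 does not extend to any pair of inverted primes $p\ne s$. If $f\ge2$ and $s$ divides $p^f-1$, then $S=\mathrm{PSL}_2(p^f)$ has no nontrivial normal $\{p,s\}$-subgroup, but $\overline{\mathbb Z}[1/ps]S$ is decomposable.

The proofs use the classification of finite simple groups and two further ideas. First, the blocks for the inverted prime $p$ bound the denominator of the trace of a central idempotent of $\overline{\mathbb Z}[1/p]G$. Second, the cosets of a normal subgroup on which such an idempotent is supported are controlled along chains of blocks for varying primes.

Section 2 contains preliminaries. In Section 3 we prove Theorem 1.2 for quasisimple groups, and in Section 4 we prove Theorem 1.7. Section 5 concerns automorphisms of simple groups, and Section 6 supports of central idempotents. Theorems 1.6, 1.2 and 1.3 are proved in Section 7.

## 2. Preliminaries

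### 2.1. Blocks and idempotents

Our notation follows [N1], and we identify a block with its set of ordinary irreducible characters. For $X\subseteq\mathrm{Irr}(G)$, put
$$e_X=\sum_{\chi\in X}e_\chi,\qquad e_\chi=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(g^{-1})g.$$
The set $X$ is a union of $\ell$-blocks if and only if the coefficients of $e_X$ are integral at $\ell$, and then $e_X$ is supported on $\ell$-regular elements [N1, (3.8), (3.9)]. Hence the central idempotents of $R_\pi G$ are the $e_X$ with $X$ a union of $\pi$-blocks, and they are supported on $\pi'$-elements.

When working at a prime $\ell$, we fix a complete discrete valuation ring $\mathcal O$ of characteristic zero which contains the $|G|$-th roots of unity and has residue field $k$ of characteristic $\ell$. For an $\ell$-subgroup $D$, truncation to $C_G(D)$ followed by reduction gives the Brauer homomorphism
$$\mathrm{Br}_D:(\mathcal OG)^D\to kC_G(D).$$
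The defect groups of an $\ell$-block $c$ are the maximal $D$ with $\mathrm{Br}_D(e_c)\neq0$.

The $\ell$-blocks of a direct product are the products of $\ell$-blocks of the factors. Changing one coordinate at a time, we see that the same holds for $\pi$-blocks.

### 2.2. Normal subgroups

**Lemma 2.1.** *Let $N\trianglelefteq G$.*

1. *Each $\pi$-block of $G/N$ is contained in a $\pi$-block of $G$, and is equal to one if $N$ is a $\pi'$-group.*
2. *If $N$ is a nilpotent $\pi$-group, then each $\pi$-block of $G$ contains a character of $G/N$.*
3. *If $N$ is a central $\pi$-subgroup and $G$ has only one $\pi$-block, then so does $G/N$.*

*Proof.* Part (1) follows from the same statement for single primes [N1, p. 198 and (9.9)]. If $N$ is an $\ell$-group, then (2) follows from [N1, (9.9)]. The general case follows from this and (1), by induction on $|N|$.

For (3), we may assume by induction that $N$ is an $\ell$-group. Let $\bar e$ be a central idempotent of $R_\pi[G/N]$. By [N1, (9.10)], it is the image of a sum $e$ of $\ell$-block idempotents of $G$. The $\ell$-regular elements of $G$ map bijectively onto those of $G/N$, so $e$ and $\bar e$ have the same nonzero coefficients. Thus $e\in R_\pi G$, and $e\in\{0,1\}$. ∎

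**Lemma 2.2.** *Let $N\trianglelefteq G$.*

1. *If $B$ is a $\pi$-block of $G$, then the characters of $N$ lying under members of $B$ form the union of one $G$-orbit of $\pi$-blocks. In particular, if $G$ has only one $\pi$-block, then so does every subnormal subgroup.*
2. *Let $N$ be a $\pi'$-group, and let $\theta\in\mathrm{Irr}(N)$ have inertia group $T$. Then $\mathrm{Irr}(T|\theta)$ and $\mathrm{Irr}(G|\theta)$ are unions of $\pi$-blocks, and induction gives a bijection $b\mapsto B$ between these blocks. Moreover $e_B=\sum_{g\in G/T}ge_bg^{-1}$.*

*Proof.* By [N1, (9.4)], the set $Y$ of characters under $B$ is a $G$-stable union of $\pi$-blocks. Let $Y_0\subseteq Y$ be the union of one orbit. Then $e_{Y_0}$ is a central idempotent of $R_\pi G$ with $e_{Y_0}e_B\neq0$. So $e_{Y_0}e_B=e_B$ and $Y=Y_0$. The last claim of (1) follows because the $\pi$-block of $1_N$ is $G$-invariant.

Part (2) is the Fong–Reynolds theorem [N1, (9.14)], applied for each $\ell\in\pi$ to the $\ell$-block $\{\theta\}$. ∎

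### 2.3. Partitions

A partition $\mu$ with at most $h$ parts has the $\beta$-set $\{x_1>\dots>x_h\}$, where $x_i=\mu_i+h-i$. A *gap* is a nonnegative integer outside this set. The hooks of $\mu$ correspond to the pairs $(x_i,y)$ with $y<x_i$ a gap, and have length $x_i-y$.

By the Nakayama conjecture [JK, 6.1.21], two partitions of $n$ label characters in the same $\ell$-block of $S_n$ if they have $\beta$-sets with the same multiset of residues modulo $\ell$.

**Lemma 2.3.** *If $\mu$ is lexicographically largest in its $\ell$-block, then no hook in the first $\mu_2$ columns of $\mu$ has length divisible by $\ell$.*

*Proof.* These hooks are the pairs $(x_i,y)$ with $y<x_2$. Suppose that $\ell$ divides $x_i-y$, and put $j=\max(i,2)$. Replace $x_1,x_j$ by $y,\ x_1+x_j-y$. This preserves the sum and the multiset of residues, and increases the largest element, which is a contradiction. ∎

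## 3. Blocks of quasisimple groups

The purpose of this section is to prove the following.

**Theorem 3.1.** *Let $L$ be a quasisimple group whose center $Z$ is a $p$-group, possibly trivial, and let $\lambda\in\mathrm{Irr}(Z)$. Then $\mathrm{Irr}(L|\lambda)$ is a single $p'$-block.*

### 3.1. The trace of a central idempotent

As in Coleman's argument [Co], we look at the coefficient of the identity.

**Lemma 3.2.** *Let $Z$ be a central $p$-subgroup of a finite group $H$, let $\lambda\in\mathrm{Irr}(Z)$, and let $X\subseteq\mathrm{Irr}(H|\lambda)$ be a union of $p'$-blocks. Put*
$$t=t(X)=\frac1{|H:Z|}\sum_{\chi\in X}\chi(1)^2 .$$

1. *If $H/Z$ has a $p$-block of defect $d$, then $p^dt\in\mathbb Z$.*
2. *If $y\in H$ has prime order $\ell\neq p$ and all $p$-elements of $C_H(y)$ lie in $Z$, then $t\equiv0$ or $1\pmod\ell$.*

*Proof.* The idempotent $e_X$ is supported on $p$-elements, and its part supported on $Z$ is $te_\lambda$. In particular $t\in\mathbb Z[1/p]$.

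(1) By [N1, (9.10)], $H$ has a $p$-block $c$ whose defect group $D$ satisfies $|D:Z|=p^d$. Let
$$\rho=\sum_{\chi\in c\,\cap\,\mathrm{Irr}(H|\lambda)}\chi(1)\chi .$$
Then $\rho(g)/|H|$ is the coefficient of $g^{-1}$ in $e_ce_\lambda$. Since $e_c$ is supported on $p$-regular elements, $\rho$ vanishes on the $p$-elements outside $Z$, and $\rho(1)=|Z|^{-1}\sum_{\chi\in c}\chi(1)^2$. Therefore
$$\sum_{\chi\in c\cap X}\chi(1)^2=\rho(e_X)=\rho(te_\lambda)=t\rho(1).$$
The left side is divisible by $|H:D|_p^2$. By a theorem of Brauer [N1, (3.28)], the $p$-part of $\sum_{\chi\in c}\chi(1)^2$ is $|H|_p|H:D|_p$. So $\rho(1)_p=p^d|H:D|_p^2$. Hence $p^dt$ is integral at $p$, and so it is an integer.

(2) The idempotent $\mathrm{Br}_{\langle y\rangle}(e_X)$ is the reduction of $te_\lambda$. The reduction of $e_\lambda$ is nonzero, so $t^2\equiv t\pmod \ell$. ∎

If $X$ is a nonempty proper subset of $\mathrm{Irr}(H|\lambda)$, then $0<t<1$. So any group with a $p$-block of defect zero has only one $p'$-block. Applied to the Steinberg character, this gives a short proof of the theorem of Dat and Lanard on finite reductive groups.

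### 3.2. Alternating groups and their double covers

**Lemma 3.3.** *If $n\ge7$ and $p\in\{2,3\}$, then $A_n$ has only one $p'$-block.*

*Proof.* By Lemma 2.2(1), it is enough to treat $S_n$. Let $\mu$ be lexicographically largest in its $p'$-block, and suppose that $\mu_2\geq2$. By Lemma 2.3, the hook lengths $h_{11},h_{12},h_{21}$ are powers of $p$. Hence $h_{12},h_{21}\le h_{11}/2$, which contradicts $h_{12}+h_{21}=h_{11}+h_{22}$. So every $p'$-block contains a partition $(n-a,1^a)$ with $0\le a<n$.

This partition has the $\beta$-set obtained from $\{0,\dots,n-1\}$ by replacing $n-1-a$ with $2n-1-a$. So its $\ell$-block depends only on $a$ modulo $\ell$. Taking $\ell=5$ joins $a=0$ to $a=5$, and $a=1$ to $a=6$. Together with the prime in $\{2,3\}\setminus\{p\}$, this joins all values of $a$. ∎

**Lemma 3.4.** *For $n\geq7$, the faithful irreducible characters of $2.A_n$ form a single $2'$-block.*

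*Proof.* Let $2.S_n$ be a double cover of $S_n$ containing $2.A_n$. Its spin characters are labelled by the partitions of $n$ into distinct parts, each partition labelling one or two characters.

Let $\ell$ be an odd prime. If two different labels have the same $\ell$-bar core, then all the characters they label lie in one $\ell$-block [Hu]. The $\ell$-bar core is determined by the numbers $n_i-n_{-i}$, where $n_i$ is the number of parts congruent to $i$ modulo $\ell$ [Ol, §4].

Suppose that a label has two parts $a\neq b$. The numbers $a$, $b$, $a+b$ are not all powers of $2$, so some odd prime $\ell$ divides one of them. Take $a,b$ to be the two largest parts, and replace them by the single part $a+b$. This gives a label with fewer parts and the same $\ell$-bar core. By induction, all spin characters of $2.S_n$ lie in one $2'$-block.

By Lemma 2.2(1), $2.S_n$ is transitive on the $2'$-blocks of faithful characters of $2.A_n$. One of $(n)$ and $(n-1,1)$ labels two associate characters. Their common restriction to $2.A_n$ is irreducible and invariant, so there is only one such block. ∎

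### 3.3. Proof of Theorem 3.1

By Lemma 2.1(1), we may assume that $\lambda$ is faithful. Put $S=L/Z$. Suppose that $X$ is a nonempty proper subset of $\mathrm{Irr}(L|\lambda)$ which is a union of $p'$-blocks, and let $t=t(X)$. Then $0<t<1$.

By Lemma 3.2(1), $S$ has no $p$-block of defect zero. By the work of Michler, Willems, and Granville and Ono [GO, Corollary 2], one of the following holds:

- $p=2$, and $S$ is $A_n$ with $n\ge7$, $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$ or $B$;
- $p=3$, and $S$ is $A_n$ with $n\geq7$, $Suz$ or $Co_3$.

If $S$ is alternating, Lemmas 3.3 and 3.4 leave only $L=3.A_7$.

In each case of Table 1, $S$ has a $p$-block of defect at most $d$ and a self-centralizing subgroup of prime order $\ell>p^d$. These data are in [At]; for the $2$-blocks see also [La].

| $S$ | $M_{12}$ | $J_2$ | $HS$ | $Suz$ | $Ru$ | $Co_1$ | $Co_3$ | $B$ | $A_7$ | $Suz$ | $Co_3$ |
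|---|---|---|---|---|---|---|---|---|---|---|---|
| $p$ | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 2 | 3 | 3 | 3 |
| $d$ | 2 | 2 | 2 | 3 | 2 | 3 | 3 | 3 | 1 | 1 | 1 |
| $\ell$ | 11 | 7 | 11 | 13 | 29 | 23 | 23 | 47 | 7 | 13 | 23 |

*Table 1. Blocks of small defect and self-centralizing subgroups.*

By Lemma 3.2, $j=p^dt$ is an integer with $0<j<p^d$ and $\ell\mid j(p^d-j)$. This is impossible. It remains to consider $M_{22}$ and $M_{24}$, with $p=2$.

Let $S=M_{22}$. Then $|S|_2=128$, and $S$ has self-centralizing subgroups of orders $5$, $7$ and $11$. So $j=128t$ is an integer and $5\cdot7\cdot11$ divides $j(128-j)$. Replacing $j$ by $128-j$ if necessary, we have $11\mid j$. Divisibility by $7$ then forces $j\in\{44,77,121\}$, and in none of these cases does $5$ divide $j(128-j)$.

Let $S=M_{24}$, so that $L=S$. Replacing $X$ by its complement if necessary, we may assume that $1_S\notin X$. Then $e_X$ has augmentation $0$. If $y$ has odd prime order $\ell$, then $\mathrm{Br}_{\langle y\rangle}(e_X)$ also has augmentation $0$, since the nontrivial orbits of $\langle y\rangle$ on $S$ have length $\ell$.

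For $\ell=11$ and $\ell=23$ we have $C_S(y)=\langle y\rangle$, so $t\equiv0\pmod\ell$. For $\ell=7$ we have $C_S(y)\cong C_7\times S_3$. Thus $\mathrm{Br}_{\langle y\rangle}(e_X)=t+a\sigma$, where $a\in k$ and $\sigma$ is the sum of the three involutions. The coefficient of an element of order $3$ in its square is $3a^2$. Hence $a=0$ and $t\equiv0\pmod7$.

So the integer $2^{10}t$ is a positive multiple of $7\cdot11\cdot23>2^{10}$, a contradiction. ∎

## 4. Simple groups with one $\pi$-block

In this section we prove Theorem 1.7.

*Proof of Theorem 1.7(1).* The $r$-blocks of $S$ are $\{\mathrm{St}\}$ and its complement, where $\mathrm{St}$ is the Steinberg character [CE, Theorem 6.18]. For any other prime $\ell\in\pi(S)$, the character $\mathrm{St}$ has positive $\ell$-defect, so it is not alone in its $\ell$-block. This settles the case $r\in\pi$. The case $\pi=\pi(S)\setminus\{r\}$ follows from Theorem 3.1.

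Now suppose that $r\notin\pi$ and that some prime $s\in\pi(S)\setminus\{r\}$ is not in $\pi$. Write $S=\mathbf G^F/Z(\mathbf G^F)$ with $\mathbf G$ simply connected. Let $X$ be the union of the Lusztig series $\mathcal E(\mathbf G^F,x)$ over the semisimple $\pi$-elements $x$ of the dual group.

By the theorem of Broué and Michel [BM, Théorème 2.2], the union of the series whose labels have a given $\ell'$-part, up to conjugacy, is a union of $\ell$-blocks for $\ell\ne r$. So $X$ is a union of $\pi$-blocks, and it contains the trivial character.

Choose an $F$-stable maximal torus $\mathbf T$ such that $s$ divides $|\mathbf T^F/Z(\mathbf G^F)|$, and a character $\vartheta$ of this quotient of order $s$. The constituents of $R_{\mathbf T}^{\mathbf G}(\vartheta)$ are characters of $S$. They lie in a series labelled by an element of order $s$, and so are outside $X$. By Lemma 2.1(1), $S$ has more than one $\pi$-block. ∎

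*Proof of Theorem 1.7(2).* Again it is enough to treat $S_n$. Suppose that $\mu\neq(n)$ is lexicographically largest in its $\pi$-block. Let $\beta=\{x_1>\dots>x_h\}$ be its $\beta$-set, where $h\ge2$ is the number of parts. Put $z=x_h$, so that $0$ and $z-1$ are gaps.

By Lemma 2.3, $(\mu_2,\dots,\mu_h)$ is both an $\ell$-core and an $m$-core. By [OS, Theorem 4.1], such a partition has size at most $M$. Hence $x_1\ge\mu_1\geq4\ell m$.

The set $\{x_2,\dots,x_h\}$ is closed under subtracting $\ell$ or $m$, as long as the result is nonnegative, and it does not contain $0$. So $x_2$ is not a nonnegative integer combination of $\ell$ and $m$, which gives $x_2<\ell m$.

Choose $u$ with $x_2<u\le x_2+\ell m$ such that $u\equiv z\pmod\ell$ and $u\equiv z-1\pmod m$. Then $x_1+z-u>u$, so
$$\beta'=(\beta\setminus\{z,x_1\})\cup\{u,\,x_1+z-u\},\qquad \beta''=(\beta\setminus\{z,x_1\})\cup\{z-1,\,x_1+1\}$$
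are $\beta$-sets of partitions of $n$. The sets $\beta,\beta'$ have the same residues modulo $\ell$, and $\beta',\beta''$ have the same residues modulo $m$. Thus $\beta''$ gives a larger partition in the $\pi$-block of $\mu$, a contradiction. ∎

## 5. Automorphisms of simple groups

Feit and Seitz [FS, Theorem C] proved that an automorphism of a finite simple group which fixes every conjugacy class is inner. For covering groups we need a variant. As in [BLP], centralizers of Sylow subgroups in the automorphism group play a role.

**Proposition 5.1.** *Let $S$ be a nonabelian simple group whose Schur multiplier has order divisible by $p$. Let $\alpha\in\mathrm{Aut}(S)$ have $p$-power order, and suppose that*

- *(a) $\alpha$ fixes every $p$-regular class of $S$;*
- *(b) for every prime $\ell\neq p$, some element of $\alpha\,\mathrm{Inn}(S)$ centralizes a Sylow $\ell$-subgroup of $S$.*

*Then $\alpha$ is inner.*

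*Proof.* Suppose not, so that $p$ divides $|\mathrm{Out}(S)|$. We use the Schur multipliers and outer automorphism groups listed in [At].

Let $S$ be of Lie type in characteristic $r\neq p$. The centralizer in $\mathrm{Aut}(S)$ of a Sylow $r$-subgroup of $S$ is an $r$-group [BZ, Lemma 2.2]. By (b), the image of $\alpha$ in $\mathrm{Out}(S)$ is an $r$-element, a contradiction.

Let $S=A_n$ with $n\geq7$. Then $p=2$, and $\alpha$ interchanges the two classes of cycles of length $n$ or $n-1$, whichever is odd. This contradicts (a).

Let $S$ be sporadic. Then $p=2$ and $S$ is $M_{12}$, $M_{22}$, $J_2$, $HS$, $Suz$ or $Fi_{22}$. By [At], $\alpha$ interchanges two classes of elements of order $11$, $11$, $5$, $11$, $13$ or $13$, respectively. This contradicts (a).

Finally, let $S=\mathbf G^F/Z(\mathbf G^F)$ be of Lie type in characteristic $p$, with $\mathbf G$ simply connected. Then the multiplier is exceptional, $p=2$, and $S$ is one of
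$$L_2(4),\ L_3(2),\ L_4(2),\ U_4(2),\ O_8^+(2),\ G_2(4),\ F_4(2),\ L_3(4),\ U_6(2),\ {}^2E_6(2).$$
The outer diagonal automorphisms have odd order. So $\alpha$ is the product of an inner-diagonal automorphism and a nontrivial field, graph or graph-field automorphism $\gamma$. Inner-diagonal automorphisms fix all simple modules in characteristic $2$. By (a), $\gamma$ therefore fixes all simple $\overline{\mathbb F}_2S$-modules.

We use Steinberg's parametrization of the simple $\mathbf G^F$-modules by highest weights, with Bourbaki's numbering.

- For the first seven groups $Z(\mathbf G^F)=1$, and $\gamma$ moves a module with fundamental highest weight.
- For $L_3(4)$, it moves one of the modules with highest weights $\omega_1+\omega_2$ and $3\omega_1$.
- For $U_6(2)$, it sends $\omega_1+\omega_2$ to $\omega_4+\omega_5$.
- For ${}^2E_6(2)$, it sends $\omega_1+\omega_3$ to $\omega_5+\omega_6$.

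All these modules are trivial on $Z(\mathbf G^F)$, which is a contradiction. ∎

## 6. Supports of central idempotents

This section does not use the classification. For a single prime, the next result belongs to Dade's theory of block extensions [Da], and we use his graded centralizer algebra. The point is to express it by a condition on one ordinary character, so that it passes from one prime to another.

**Proposition 6.1.** *Let $N\trianglelefteq G$, let $b$ be a $\pi$-block of $N$, and let $e$ be a central idempotent of $R_\pi G$. Suppose that $g$ is in the support of $ee_b$. Then*

1. *$g$ fixes every character in $b$;*
2. *$g\in NC_G(D)$ whenever $\ell\in\pi$ and $D$ is a defect group of an $\ell$-block contained in $b$.*

*Proof.* Fix $\ell\in\pi$ and an $\ell$-block $c\subseteq b$. The algebra $A=e_c(\mathcal OG)^N$ is graded by $G/N$, and its identity component $A_1=Z(\mathcal ON)e_c$ is local. The element $f=ee_c$ is a central idempotent of $A$. For $N\le H\le G$, write $f=a+a'$, where $a$ is supported on $H$ and $a'$ is supported outside $H$.

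**Step 1.** *If $a'$ lies in a proper graded two-sided ideal $I$ of $A$, then $a'=0$.*

The ideal $I_1=I\cap A_1$ of $A_1$ is proper, so $I_1^m\subseteq J(\mathcal O)A_1$ for some $m$. Consider a product of $m|G:N|$ homogeneous elements of $I$. Among its initial subproducts, including the empty one, some $m+1$ have the same degree. Hence the product contains $m$ consecutive subproducts lying in $I_1$. It follows that $I^{m|G:N|}\subseteq J(\mathcal O)A$, so the powers of every element of $I$ tend to $0$.

Now $a^2-a\in I$. The usual iteration $y\mapsto3y^2-2y^3$, started at $a$, converges to an idempotent $f_0$ which is supported on $H$ and congruent to $a$ modulo $I$. Since $f$ and $f_0$ commute, we have $(f-f_0)^3=f-f_0$. As $f-f_0\in I$, this gives $f=f_0$, and so $a'=0$.

**Step 2.** *If $ee_\theta$ is supported on $H$ for some $\theta\in b$, then so is $ee_b$.*

Suppose that $\theta\in c$. Then $I=\{y\in A:ye_\theta=0\}$ is a proper graded ideal. It contains $a'$, because $a'e_\theta$ is the part of $ee_\theta$ outside $H$. By Step 1, $ee_c$ is supported on $H$. Hence so is $ee_{\theta'}=ee_ce_{\theta'}$ for every $\theta'\in c$.

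This holds for all $\ell\in\pi$ and all $c$. Since $b$ is connected in $\Lambda_\pi(N)$, the claim follows.

**Step 3.** *Conclusion.*

Let $\theta\in b$. We have $e_\theta xe_\theta=0$ whenever $x\in G$ does not fix $\theta$. So $ee_\theta=e_\theta ee_\theta$ is supported on the inertia group of $\theta$, and Step 2 gives (1).

Let $D$ be a defect group of $c$ and $H=NC_G(D)$. The kernel of $\mathrm{Br}_D$ on $A$ is a graded ideal containing $a'$. It is proper, since $\mathrm{Br}_D(e_c)\neq0$. By Step 1, $ee_c$ is supported on $H$, and Step 2 gives (2). ∎

**Corollary 6.2.** *If $\ell\in\pi$, then every central idempotent of $R_\pi G$ is supported on $C_G(O_\ell(G))$.*

*Proof.* Apply Proposition 6.1(2) with $N=D=O_\ell(G)$ and $b=\mathrm{Irr}(N)$. The support consists of $\ell$-regular elements of $NC_G(N)$, and these lie in $C_G(N)$. ∎

## 7. Blocks of arbitrary finite groups

We start with a standard observation.

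**Lemma 7.1.** *Suppose that $g\in G$ centralizes $F(G)$, normalizes each component $L$ of $G$, and induces an inner automorphism on each $L/Z(L)$. Then $g\in F^*(G)$.*

*Proof.* After multiplying $g$ by elements of the components, we may assume that it centralizes $F(G)$ and every $L/Z(L)$. Since $L$ is perfect, $g$ centralizes $L$. Thus $g\in C_G(F^*(G))\le F^*(G)$. ∎

*Proof of Theorem 1.6.* Suppose that $G$ has only one $\pi$-block. By Lemma 2.2(1), so do its subnormal subgroups. Considering the subgroups of prime order of $F(G)$, we see that $F(G)$ is a $\pi$-group. This deals with the abelian composition factors of $F^*(G)$. For a component $L$, we have $Z(L)\le F(G)$, so Lemma 2.1(3) shows that $L/Z(L)$ has only one $\pi$-block.

Conversely, put $N=F^*(G)$ and suppose that each composition factor of $N$ has only one $\pi$-block. Then $F(G)$ is a $\pi$-group. The group $N/F(G)$ is a direct product of simple groups, so it has only one $\pi$-block. By Lemma 2.1(1) and (2), so does $N$.

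Let $e$ be a central idempotent of $R_\pi G$, and let $g$ be in its support. By Corollary 6.2, $g$ centralizes $F(G)$. By Proposition 6.1(1), it fixes every irreducible character of $N$, and hence every conjugacy class of $N$. So $g$ normalizes each component $L$ and fixes every class of $L/Z(L)$. By the theorem of Feit and Seitz and Lemma 7.1, we get $g\in N$. Thus $e\in R_\pi N$, and $e\in\{0,1\}$. ∎

We now prove Theorem 1.2, whose main assertion we restate.

**Theorem 7.2.** *If $\theta\in\mathrm{Irr}(O_p(G))$ is $G$-invariant, then $\mathrm{Irr}(G|\theta)$ is a single $p'$-block.*

*Proof.* The set $\mathrm{Irr}(G|\theta)$ is a union of $p'$-blocks by Lemma 2.2(2). We show that it is connected.

**Step 1.** *We may assume that $O_p(G)$ is central.*

This is Fong's reduction. Put $Q=O_p(G)$. By [N2, Theorems 5.5 and 5.6], there is a central extension $\widehat G$ of $G$ by a cyclic $p$-group $Y$ such that the preimage of $Q$ is $Q\times Y$, with $Q\trianglelefteq\widehat G$, and $\theta$ extends to some $\tau\in\mathrm{Irr}(\widehat G)$.

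Let $G^*=\widehat G/Q$. Then $O_p(G^*)=Y$ is central. If $\tau$ lies over $\lambda^{-1}\in\mathrm{Irr}(Y)$, then Gallagher's theorem shows that $\psi\mapsto\psi\tau$ is a bijection from $\mathrm{Irr}(G^*|\lambda)$ onto $\mathrm{Irr}(G|\theta)$.

Let $\ell\neq p$. If $\psi$ and $\psi'$ have a common $\ell$-modular constituent, then so do $\psi\tau$ and $\psi'\tau$. Hence the bijection maps each $\ell$-block into an $\ell$-block, and it is enough to prove the theorem for $G^*$ and $\lambda$.

From now on, $Z=O_p(G)$ is central and we write $\lambda$ for $\theta$. Put $N=F^*(G)$ and $F(G)=Z\times W$, where $W$ is a nilpotent $p'$-group.

**Step 2.** *The set $b=\mathrm{Irr}(N|\lambda)$ is a single $p'$-block.*

By Lemma 2.1(1) and (2), it is enough to prove this for $N/W$. Let $\bar L_1,\dots,\bar L_m$ be the images in $N/W$ of the components of $G$. They are quasisimple, and their centers $Z_i$ lie in the image of $Z$, which we identify with $Z$.

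The group $N/W$ is the quotient of $Z\times\bar L_1\times\dots\times\bar L_m$ by a central $p$-subgroup. Inflation identifies $\mathrm{Irr}(N/W|\lambda)$ with
$$\{\lambda\}\times\mathrm{Irr}(\bar L_1|\lambda_{Z_1})\times\dots\times\mathrm{Irr}(\bar L_m|\lambda_{Z_m}).$$
This is a single $p'$-block by Theorem 3.1, and the claim follows from Lemma 2.1(1).

Let $B\subseteq\mathrm{Irr}(G|\lambda)$ be a $p'$-block, and let $g$ be in the support of $e_B$. Then $g$ is a $p$-element, and it centralizes $F(G)$ by Corollary 6.2. Since $e_b=e_\lambda$, we have $e_Be_b=e_B$, so Proposition 6.1 applies to $g$.

**Step 3.** *The element $g$ normalizes each component $L$ and induces an inner automorphism on $S=L/Z(L)$.*

Let $K$ be the sum of a conjugacy class of $L$. It is central in $\mathbb CN$, so $Ke_\lambda$ is a linear combination of the $e_\eta$ with $\eta\in b$. By Proposition 6.1(1),
$$K^ge_\lambda=Ke_\lambda. \tag{7.1}$$
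If the class is $p$-regular, we compare the parts of (7.1) supported on $p$-regular elements and obtain $K^g=K$. Since $L$ has noncentral $p$-regular elements, $g$ normalizes $L$. Moreover, the automorphism $\alpha$ which it induces on $S$ fixes every $p$-regular class.

Suppose that $p\nmid|Z(L)|$. Then $L\cap Z=1$. Comparing the parts of (7.1) supported on $L$, we get $K^g=K$ for every class of $L$. So $\alpha$ is inner by the theorem of Feit and Seitz.

Suppose that $p$ divides $|Z(L)|$. Let $\ell\neq p$ and $D\in\mathrm{Syl}_\ell(N)$. As $Z$ is central, $\mathrm{Br}_D(e_\lambda)\neq0$. So $D$ is a defect group of some $\ell$-block in $b$, and Proposition 6.1(2) gives $g\in NC_G(D)$. Now $N$ induces inner automorphisms on $S$, and $D\cap L\in\mathrm{Syl}_\ell(L)$. Thus both conditions of Proposition 5.1 hold, and $\alpha$ is inner.

**Conclusion.** By Step 3 and Lemma 7.1, $e_B$ is supported on $N$. It is therefore a nonzero central idempotent of $\overline{\mathbb Z}[1/p]Ne_\lambda$. By Step 2, $e_B=e_\lambda$, that is, $B=\mathrm{Irr}(G|\lambda)$. ∎

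The remaining assertions of Theorem 1.2 follow by taking $\theta$ to be the trivial character.

*Proof of Theorem 1.3.* Let $(T_0,\theta_0),\dots,(T_m,\theta_m)$ be a sequence as in the definition of a terminal pair. By Theorem 7.2, $\mathrm{Irr}(T_m|\theta_m)$ is a $p'$-block of $T_m$ with idempotent $e_{\theta_m}$.

Every irreducible character of $T_{i+1}$ over $\theta_{i+1}$ lies over $\theta_i$. So we may apply Lemma 2.2(2) to $O_p(T_i)\trianglelefteq T_i$ for $i=m-1,\dots,0$ in turn. This shows that induction to $G$ gives a $p'$-block with the stated idempotent.

Conversely, let $\chi\in\mathrm{Irr}(G)$ and put $\chi_0=\chi$. Given $\chi_i\in\mathrm{Irr}(T_i)$, choose $\theta_i\in\mathrm{Irr}(O_p(T_i))$ under $\chi_i$. If $\theta_i$ is not $T_i$-invariant, let $\chi_{i+1}$ be the Clifford correspondent of $\chi_i$ in the inertia group $T_{i+1}$. This process ends with a terminal pair whose block contains $\chi$.

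By uniqueness in the Clifford correspondence, every sequence whose block contains $\chi$ arises in this way. At each stage, $\theta_i$ is unique up to conjugation in $T_i$, and $T_i$ fixes the earlier terms. Hence the terminal pair is unique up to conjugation in $G$. ∎
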